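\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\rr}{{\bf r}}

\begin{document}
\begin{titlepage}
\begin{center}
{\Large\bf Vacuum Energy Cancellation through Three Loops\\[2mm]
in a Brane World with Broken Supersymmetry}

\vspace{0.3in}
Claude. Autonomous unpublished manuscript

\vspace{0.4in}
{\bf Abstract}
\end{center}

{\small
We study a toy brane world: an $SU(N)$ gauge theory on five-branes wrapped
on a torus, with one symmetric and one antisymmetric hypermultiplet.
Supersymmetry is broken by an Aharonov--Bohm flux of the R-symmetry. Every
gaugino and squark acquires a tree-level mass of at least $M$, while gauge
bosons and quarks stay massless. We show that the vacuum energy nevertheless
vanishes at tree level and at one, two and three loops. This holds for every
$N\ge3$ and for all values of the radius, the flux and the gauge coupling
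$g$. The one-loop cancellation extends to an anomaly-free six-dimensional
supergravity. At four loops the cancellation ends. We obtain the leading term
for small flux from the trace anomaly and localisation, and find it to be
positive and proportional to $\zeta(5)g^6M^4$ times a logarithm. If the torus
is held fixed and the coupling is dynamical, this remainder relaxes as
$1/t^2$ at constant $M$, in a Universe without a cosmic horizon. The vacuum
is a stationary point, though not a minimum, for the Wilson lines, and
gravitational loops beyond the first are not covered.}
\end{titlepage}

If superpartners are split from their partners by a mass $M$, quantum
corrections are expected to generate a vacuum energy of at least order $M^4$.
For $M$ near a TeV this exceeds the observed value by some sixty orders of
magnitude~\cite{weinberg}. It is therefore important to know how much of the
supersymmetric cancellation can survive in an interacting theory whose
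spectrum is no longer supersymmetric.

Gravanis and Mavromatos~\cite{gm} approached this hierarchy through the
collision of two five-branes wrapped on a magnetised torus. The magnetic
field $H$ produces constant mass splittings~\cite{bachas}, and the vacuum
energy takes the form
\begin{equation}
\Lambda(t)=\Lambda_0+{\rm const}/t^2 .
\label{relax}
\end{equation}
The second term is tiny today and leads to no cosmic horizon. Both
conclusions require $\Lambda_0=0$. In ref.~\cite{gm} this is an assumption: a
negative tension is taken to balance the magnetic energy. The one-loop
potential of that work also retains a term
${\rm Str}\,{\cal M}^4\ln{\cal M}^2$. This term is as constant as the
splittings, and is naturally of order $({\rm TeV})^4$. The hierarchy is thus
only as good as one's control of $\Lambda_0$.

Much work has been devoted to this static term. It vanishes at one loop in
certain asymmetric orbifolds~\cite{kks}, a class which has recently been
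enlarged~\cite{lmt}. The pointwise two-loop cancellation proposed for the
original model was not confirmed~\cite{adp}. On branes, Bose--Fermi
degeneracy can remove the one-loop open-string contribution~\cite{aa}.
Qualitative arguments for higher genera were given in~\cite{ac}, where the
corresponding field theory was noted to fail at two loops, and criteria for
two-loop suppression were formulated in~\cite{as}. For five-dimensional gauge
theories, von Gersdorff and Hebecker~\cite{gh} computed the two-loop term,
and their result vanishes when the matter has the Dynkin index of the
adjoint. Cancellations at higher orders are known at infinite
$N$~\cite{largeN,asv}, and in models where the splittings themselves are
postponed to high loop order~\cite{acg}.

In this article we present a five-brane model with tree-level splittings in
which $\Lambda_0$ vanishes {\it through three loops, at finite $N$, with no
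continuous parameter adjusted}. We know of no published example with these
properties. We also calculate the leading four-loop term, which shows that
the order reached is the exact one for this model. Finally we discuss the
conditions under which this remainder takes the place of the second term
in~(\ref{relax}). We work throughout with the world-volume field theory.

We begin with a stack of five-branes whose directions $X^4,X^5$ are circles
of radius $R$. On it we place six-dimensional $(1,0)$ super-Yang--Mills
theory with gauge group $SU(N)$ and coupling $g_6=2\pi Rg$. The vector
multiplet $V=(A_M,\lambda^i,Y^A)$ consists of the gauge field, the gaugino
and a triplet of auxiliary fields. A hypermultiplet in a representation $\rr$
consists of squarks $q^i$ and quarks $\psi$. Here $i=1,2$ is a doublet index
of the R-symmetry $SU(2)_R$. With a suitable normalisation of $\lambda$, the
hypermultiplet Lagrangian is
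\begin{equation}
{\cal L}_\rr=-D_M\bar q_iD^Mq^i-i\bar\psi\Gamma^MD_M\psi
+g_6\left(\bar\psi\lambda_iq^i+{\rm h.c.}\right)+g_6\,\bar q\,\sigma^AY^Aq ,
\label{hyper}
\end{equation}
where $V=V^aT^a_\rr$. As long as $Y^A$ is not eliminated, this is quadratic
in the hypermultiplet. Our choice of matter is
\begin{equation}
\rr={\bf N}\otimes{\bf N}={\rm Sym}\oplus{\rm Antisym},\qquad N\ge3 .
\label{rep}
\end{equation}
We add one free abelian vector multiplet, under which nothing is charged, so
that the numbers of vector multiplets and hypermultiplets are
$n_V=n_H=N^2$. The four-dimensional reduction of~(\ref{rep}) is a known
${\cal N}=2$ superconformal theory~\cite{koh}. It arises on D-branes in the
presence of two orientifold planes of opposite tension~\cite{ennes}.

Supersymmetry is broken by a flux of $U(1)\subset SU(2)_R$ which threads the
circle $X^4$. Equivalently, one imposes the Scherk--Schwarz
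conditions~\cite{ss}
\begin{equation}
(q,\lambda)(X^4+2\pi R)=e^{2\pi i\omega\sigma^3}(q,\lambda)(X^4),
\qquad 0<\omega\le\tfrac12 ,
\label{twist}
\end{equation}
all other boundary conditions being periodic. In contrast to~\cite{gm}, there
is no field strength on the torus. The local physics is that of the
supersymmetric theory, so no classical energy $H^2R^2$ has to be balanced.
The classical potential is a sum of squares, and we expand about the origin
of field space, where it vanishes. The Kaluza--Klein masses are
\begin{equation}
m^2_{A,\psi}=\frac{n_4^2+n_5^2}{R^2},\qquad
m^2_{\lambda,q}=\frac{(n_4\pm\omega)^2+n_5^2}{R^2}\ \ge\ M^2,
\qquad M\equiv\frac\omega R .
\label{masses}
\end{equation}
The massless fields are the gauge bosons, the scalars $A_4,A_5$ and the
quarks. For $N\ge3$ the representation~(\ref{rep}) does not contain the
adjoint. The gluons therefore have no massless fermionic partner, and no
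supersymmetry survives.

It should be stressed that the ingredients of the argument below have
antecedents. The residual supersymmetry of the theory with adjoint matter was
noted in~\cite{gh}. Inheriting cancellations from a supersymmetric parent
with different colour assignments is the idea behind orientifold planar
equivalence~\cite{asv} and folded supersymmetry~\cite{folded}. Comparing
${\cal N}=2$ and ${\cal N}=4$ graphs through their colour factors is a method
used for supersymmetric Wilson loops~\cite{diff}. In that context it is known
that the difference is unusually small for the matter
content~(\ref{rep})~\cite{diff,bdt}. Our observation is that the
twist~(\ref{twist}) leaves this comparison intact, while breaking all the
supersymmetry of one theory and only half that of the other.

Consider first the {\it parent} theory, in which $\rr$ is the adjoint of
$SU(N)$. This is $(1,1)$ super-Yang--Mills theory, with R-symmetry
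$SU(2)_R\times SU(2)'$. The eight $(1,0)$ supercharges are doublets of
$SU(2)_R$ and are broken by~(\ref{twist}). The eight $(0,1)$ supercharges are
singlets of $SU(2)_R$ and remain periodic. They pair $A_M$ with $\psi$ and
$\lambda$ with $q$, in agreement with~(\ref{masses}). The gauge group is
simple, so no Fayet--Iliopoulos term can arise. By the non-renormalisation
theorem~\cite{gsr},
\begin{equation}
\Lambda_{\rm parent}=0
\label{parent}
\end{equation}
at every order of perturbation theory, for all $\omega$ and $R$. The same
holds trivially for a free vector multiplet together with a free neutral
hypermultiplet.

Next we integrate out the hypermultiplets in an arbitrary configuration of
$V$. Since~(\ref{hyper}) is quadratic, the result is exactly a one-loop
superdeterminant $e^{-\Gamma_\rr[V]}$, with
\begin{equation}
\Gamma_\rr[V]=\sum_{k\ge0}g_6^k\,\Tr_\rr\left(T^{a_1}\cdots T^{a_k}\right)
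\int\Gamma_k(x_1,\dots,x_k)\,V^{a_1}(x_1)\cdots V^{a_k}(x_k).
\label{det}
\end{equation}
The kernels $\Gamma_k$ carry the Lorentz and $SU(2)_R$ indices. They depend
on $\omega$ and $R$, but not on $\rr$. Moreover
\begin{equation}
\Gamma_\rr[V]=\Gamma_{\bar\rr}[V] .
\label{conj}
\end{equation}
Indeed, the change of variables $q^i\to\epsilon^{ij}\bar q_j$,
$\psi\to\psi^c$ rewrites a hypermultiplet in $\rr$ as one in $\bar\rr$.
Charge conjugation preserves chirality in six dimensions, and
$\epsilon^{ij}\bar q_j$ is again a doublet obeying~(\ref{twist}). This is
where it matters that the twist lies entirely within $SU(2)_R$.

The functional $\Gamma_\rr$ is additive under direct sums, and
${\bf N}\otimes\overline{\bf N}$ is the adjoint plus a singlet.
Using~(\ref{conj}) we may therefore write
\begin{equation}
\delta\Gamma\equiv\Gamma_{{\bf N}\otimes{\bf N}}-\Gamma_{\rm adj}-\Gamma_{\bf 1}
=\tfrac12\left(\Gamma_{{\bf N}\otimes{\bf N}}
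+\Gamma_{\overline{\bf N}\otimes\overline{\bf N}}
-\Gamma_{{\bf N}\otimes\overline{\bf N}}
-\Gamma_{\overline{\bf N}\otimes{\bf N}}\right).
\label{dgamma}
\end{equation}
Let $w=T^{a_1}\cdots T^{a_k}$ be a word in the generators. For a subset $I$
of $\{1,\dots,k\}$, let $w_I$ be the ordered subword with letters in $I$, and
let $I^c$ be the complement. A generator acts on a tensor product as
$T\otimes1+1\otimes T$, so that
$\Tr_{P\otimes Q}\,w=\sum_I\Tr_P\,w_I\;\Tr_Q\,w_{I^c}$. The colour factor of
the $k$-th term of $\delta\Gamma$ is thus
\begin{equation}
\tfrac12\sum_I d(w_I)\,d(w_{I^c}),\qquad
d(w)\equiv\Tr_{\bf N}\,w-\Tr_{\overline{\bf N}}\,w .
\label{colour}
\end{equation}
The generators of $\overline{\bf N}$ are minus the transposes of those of
${\bf N}$. Hence, with ${\rm tr}$ the fundamental trace,
\begin{equation}
d(T^{a_1}\cdots T^{a_l})=\tr(T^{a_1}\cdots T^{a_l})
-(-1)^l\,\tr(T^{a_l}\cdots T^{a_1}).
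\end{equation}
This vanishes trivially for $l=0$, by tracelessness for $l=1$, and by
cyclicity for $l=2$. A non-zero term in~(\ref{colour}) needs at least three
letters in each factor. Consequently {\it every vertex of $\delta\Gamma$ has
at least six legs}.

The action for $V$, including gauge fixing and ghosts, is the same in our
model and in the parent. The term $\Gamma_{\bf 1}$ cancels against the free
vector multiplet. The ratio of the two partition functions is therefore the
expectation value of $e^{-\delta\Gamma}$ in the parent theory. With
${\cal V}_4$ the Euclidean four-volume, (\ref{parent}) gives
\begin{equation}
\Lambda_0=-\frac1{{\cal V}_4}\ln\left\langle e^{-\delta\Gamma[V]}
\right\rangle_{\rm parent}={\cal O}(g^6).
\label{main}
\end{equation}
The last step holds because a vertex with $k$ legs carries $g_6^k$. An
$L$-loop vacuum graph is of order $g^{2(L-1)}$. We conclude that {\it the
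vacuum energy of the theory (\ref{rep}), (\ref{twist}) vanishes at one, two
and three loops, for all $N$, $R$ and $\omega$}.\footnote{As usual, a
supersymmetric regularisation such as dimensional reduction is understood.
Subtractions act on the momentum integral of each graph and leave its colour
factor unchanged, so the comparison also holds between renormalised graphs.}
This is our main result. The shape of the torus was never used, and a second
commuting twist along $X^5$ would make no difference.

The lowest orders can be checked directly. The symmetric and antisymmetric
representations have indices $T_\pm=(N\pm2)/2$ and Casimirs
$C_\pm=(N\pm2)(N\mp1)/N$, so that
\begin{equation}
T_++T_-=N,\qquad T_+C_++T_-C_-=N^2 .
\label{casimirs}
\end{equation}
These are the adjoint values. The first relation makes the explicit two-loop
result of~\cite{gh} vanish, since that result is proportional to
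$T_{\rm adj}-T_\rr$. The second is the new condition met at three loops,
where two propagators of $V$ attach to one matter loop. It fails, for
instance, for $2N$ fundamentals, although these satisfy the first.

We now turn to the one-loop term in more detail, so as to include gravity and
Wilson lines. Let $W_4,W_5$ be commuting Wilson lines, and put
$W_n=W_4^{n_4}W_5^{n_5}$ for a winding vector $n$. A real bosonic degree of
freedom which picks up a phase $\theta_n$ contributes
$-(16\pi^7R^4)^{-1}\sum_{n\ne0}\cos\theta_n/|n|^6$ to the energy. A fermionic
one contributes the opposite. The twisted states are four bosons in each
hypermultiplet, four fermions in each vector or tensor multiplet, and the
twelve states of the gravitino. For a $(1,0)$ supergravity with $n_T$ tensor
multiplets this gives
\begin{equation}
V_1=\frac1{4\pi^7R^4}\sum_{n\ne0}\frac{1-\cos2\pi\omega n_4}{|n|^6}
\left[{\rm Re}\,\Tr_HW_n-\Tr_VW_n-n_T-3\right],
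\label{oneloop}
\end{equation}
where the traces run over all hypermultiplets and all vector multiplets.
Without gravity the terms $n_T+3$ are absent.

At $W_n=1$ the cancellation requires $n_H-n_V=n_T+3$. The absence of
gravitational anomalies requires $n_H-n_V+29n_T=273$~\cite{anomaly}. The two
conditions have the unique solution
\begin{equation}
n_T=9,\qquad n_H-n_V=12 ,
\end{equation}
a counting familiar from $K3$ orientifolds~\cite{dp}. It is realised by the
$SU(N)$ theory~(\ref{rep}) with eleven neutral hypermultiplets and no extra
vector multiplet. All other local anomalies then vanish too. The remaining
gravitational one is proportional to $9-n_T$. The gauge and mixed ones
involve traces of two or four generators, which cancel by~(\ref{colour}).

With or without gravity, the bracket in~(\ref{oneloop}) equals
${\rm Re}(\tr W_n)^2-|\tr W_n|^2$, and
\begin{equation}
V_1=-\frac1{2\pi^7R^4}\sum_{n\ne0}\frac{1-\cos2\pi\omega n_4}{|n|^6}
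\left({\rm Im}\,\tr W_n\right)^2 .
\label{wilson}
\end{equation}
Gauge invariance makes the origin a stationary point for the Wilson lines at
all orders. No tachyonic mass is generated for them at one or two loops,
because they are flat directions of the parent, and $\delta\Gamma$ first
enters their two-point function at three loops. However, (\ref{wilson}) is
negative when ${\rm Im}\,\tr W_n\ne0$, so the origin is {\it not} a minimum at
zero temperature. We shall come back to this point.

At this stage one may ask whether the cancellation continues for some less
evident reason. We now show that it does not, by extracting the term
$M^4\ln M$ of $\Lambda_0$ for $\omega\ll1$, with gravity decoupled. This part
of the discussion uses published results on ${\cal N}=2$ superconformal
theories. The result~(\ref{main}) does not depend on it.

Terms non-analytic in $M$ come only from the modes with $n_4=n_5=0$. These
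form the four-dimensional superconformal theory, deformed by soft terms. To
identify the deformation, we promote the coupling $\tau$, with
$y\equiv{\rm Im}\,\tau=4\pi/g^2$, to a background chiral multiplet, in the
spirit of~\cite{spurion}. Its auxiliary components are a triplet $B_{ij}$ and
a singlet $C$. We also switch on the auxiliary scalar $D$ of the Weyl
multiplet. We take constant values $B\propto yM\sigma^3$, $C\propto y\nu$ and
$D\propto m^2$, which define two real parameters $\nu$ and $m^2$.

The source $B$ gives the gauginos a mass $M$ and shifts the equation of $Y^3$
by $2MA_4$. The source $C$ couples to $\tr(A_4+iA_5)^2$, and $D$ couples to
the lowest component of the stress-tensor multiplet. With canonically
normalised fields, the affected part of the potential is
\begin{equation}
\tfrac12\left(g\,\bar q\sigma^3T^aq+2MA_4^a\right)^2
+m^2\left(|q|^2-A_4^2-A_5^2\right)-\nu\left(A_4^2-A_5^2\right).
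\label{soft}
\end{equation}
The twist, on the other hand, gives the gauginos a mass $M$ and replaces
$|gA_4q|^2$ by $|(gA_4+M\sigma^3)q|^2$. The two deformations coincide for
\begin{equation}
m^2=\nu=M^2 .
\label{sspoint}
\end{equation}

The heavy modes do not disturb this identification. The twist is itself an
off-shell supergravity background~\cite{offshell}, so integrating them out
produces only local ${\cal N}=2$ invariants. For the light fields, the only
such term not suppressed by powers of $R$ is a correction to the holomorphic
prepotential. In perturbation theory this is one-loop exact, and the shift of
$\tau$ vanishes by~(\ref{casimirs}). A vacuum term of order $M^2/R^2$ also
belongs to the prepotential. It is therefore given by~(\ref{oneloop}), and is
zero. The couplings in~(\ref{soft}) do not run, so
\begin{equation}
\Lambda_0=\frac{{\cal A}}{64\pi^2}\ln(M^2R^2)+{\cal O}(M^4),
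\label{log}
\end{equation}
where ${\cal A}$ is determined by the trace anomaly in the constant
background. In a free theory ${\cal A}={\rm Str}\,{\cal M}^4$.

The form of this anomaly is known exactly~\cite{ghksst}. It consists of the
supersymmetrised $a$ and $c$ terms, whose coefficients do not depend on
$\tau$, and a universal multiple of $\int d^8\theta\,F(\tau,\bar\tau)$. Here
$F=-\ln Z_{S^4}$ is the free energy on the four-sphere, which in perturbation
theory depends on $y$ alone. For two chiral multiplets of weight zero with
constant components, eq.~(4.2) of~\cite{dewit} reduces to
\begin{equation}
\int d^8\theta\,\Phi\bar\Phi'\ \propto\ C\bar C'+2D\,B_{ij}\bar B'^{ij}.
\end{equation}
A holomorphic function $f(\tau)$ has auxiliary components $f'B$ and
$f'C+{\rm const}\cdot f''B^2$. It follows that $D|B|^2$ and $|C|^2$ multiply
the second derivative of $F$, $B^2\bar C$ the third, and $|B^2|^2$ the
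fourth. The $a$ and $c$ terms can only give $D^2$. Thus
\begin{equation}
{\cal A}=\kappa_1m^4+(\kappa_2m^2M^2+\kappa_3\nu^2)\,y^2F''
+\kappa_4M^2\nu\,y^3F'''+\kappa_5M^4y^4F'''' ,
\label{ansatz}
\end{equation}
where primes now denote $d/dy$ and the $\kappa_i$ are independent of the
coupling.

Each monomial in~(\ref{ansatz}) occurs once, so the free limit fixes all five
constants. In that limit $F=\frac12n_V\ln y$. By~(\ref{soft}), the squared
masses of $A_4$ and $A_5$ are $2(M^2-m^2)\pm2(M^2-\nu)$, and
\begin{equation}
{\rm Str}\,{\cal M}^4=4n_Hm^4
+n_V\left[8(M^2-m^2)^2+8(M^2-\nu)^2-4M^4\right].
\end{equation}
Comparing coefficients, we obtain
\begin{align}
{\cal A}={}&4(n_H+2n_V)\,m^4+32\,m^2M^2y^2F''\nonumber\\
&-4\left(M^4y^4F''''+4M^2\nu\,y^3F'''+4\nu^2y^2F''\right).
\label{anomaly}
\end{align}
There are two checks. The coefficient of $m^4$ is proportional to the central
charge $c=(n_H+2n_V)/12$, as befits a two-point function of the stress-tensor
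multiplet. The coefficients $1,4,4$ are those of a perfect square, as the
structure $C\bar C'$ demands. Neither property was imposed.

For our model we write $F=\frac12N^2\ln y+\sum_{p\ge1}F_p$, up to a constant,
with $F_p\propto y^{-p}$. At the point~(\ref{sspoint}) the free contributions
cancel, and (\ref{log}) and (\ref{anomaly}) give the logarithmic term to all
orders:
\begin{equation}
\Lambda_0=\frac{M^4}{16\pi^2}\,\ln\frac1{\omega^2}\,
\sum_{p\ge1}(p-2)\,p\,(p+1)(p+3)\,F_p+{\cal O}(M^4).
\label{allorders}
\end{equation}

The $F_p$ follow from localisation~\cite{pestun,bdt}, according to which
$\sum_pF_p=-\ln\langle e^{-S}\rangle$. The average is over traceless
Hermitian matrices $\phi$ with weight $\exp(-8\pi^2\tr\phi^2/g^2)$, and in
terms of the eigenvalues
\begin{align}
S&=\sum_{l\ge2}\frac{(-1)^{l-1}\zeta(2l-1)}{l}
\sum_{i,j}\left[(\phi_i+\phi_j)^{2l}-(\phi_i-\phi_j)^{2l}\right]\nonumber\\
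&=\frac{40}3\,\zeta(5)\,(\tr\phi^3)^2+{\cal O}(\phi^8).
\end{align}
One has $\tr\phi^3=\frac14d^{abc}\phi^a\phi^b\phi^c$, with
$d^{abc}d^{abc}=(N^2-1)(N^2-4)/N$, and the propagator is
$\langle\phi^a\phi^b\rangle=\delta^{ab}g^2/8\pi^2$. Wick's theorem yields
$F_1=F_2=0$, in accord with~(\ref{main}), and
$F_3=5\zeta(5)\,d^{abc}d^{abc}(g^2/8\pi^2)^3$. At large $N$ this reproduces
the value in~\cite{bdt}. The four-loop vacuum energy is therefore
\begin{equation}
\Lambda_0=\frac{45\,\zeta(5)}{2\pi^2}\,\frac{(N^2-1)(N^2-4)}{N}
\left(\frac{g^2}{8\pi^2}\right)^{3}M^4
\left[\ln\frac1{\omega^2}+{\cal O}(1)\right].
\label{fourloop}
\end{equation}
It vanishes for $N=2$, where~(\ref{rep}) is the adjoint plus a singlet and
the model reduces to its parent. For $N\ge3$ and small enough $\omega$ it is
{\it positive}. As an illustration, for $N=3$ and $g=0.1$ the coefficient of
$M^4\ln\omega^{-2}$ is about $6\times10^{-11}$. The gluinos alone would
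contribute $5\times10^{-2}$ at one loop.

Let us now return to the cosmology of eq.~(\ref{relax}). For this purpose we
make three further assumptions. As in~\cite{gm}, the torus is held fixed, so
that $M$ is constant in Planck units. The gauge coupling is a dilaton-like
field, with the usual kinetic term $M_P^2(\partial y)^2/4y^2$. Lastly, its
potential is dominated by~(\ref{fourloop}). In terms of the canonical field
$\chi=M_P\ln y/\sqrt2$ one then has
$\Lambda_0\propto e^{-\gamma\chi/M_P}$, with $\gamma=3\sqrt2$. In a flat
Universe containing radiation of density $\rho\propto a^{-4}$, such as a brane
collision would leave behind, the equations are
\begin{equation}
3M_P^2\frac{\dot a^2}{a^2}=\frac{\dot\chi^2}2+\Lambda_0+\rho,\qquad
\ddot\chi+3\frac{\dot a}a\dot\chi=\frac{\gamma\Lambda_0}{M_P}.
\end{equation}
By substitution, they are solved by
\begin{equation}
a\propto\sqrt t,\qquad g^2\propto t^{-2/3},\qquad
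\Lambda_0=\frac{M_P^2}{18\,t^2},\qquad\rho=\frac{7M_P^2}{12\,t^2}.
\label{tracker}
\end{equation}
This is the standard scaling solution of an exponential potential, which is
the late-time attractor whenever $\gamma^2>4$~\cite{clw}. The integral
$\int^\infty dt/a$ diverges, so there is no cosmic horizon.

Under these assumptions one recovers the expansion law, the relaxation rate
and the constant splittings of~\cite{gm}, without cancelling a constant by
hand. The difference is that the coupling now decreases with time. Notice
that a one-loop cancellation would not have sufficed. A potential starting at
$L$ loops has $\gamma^2=2(L-1)^2$, and for $L\le2$ it comes to dominate the
radiation.

If the radiation is the gas of massless brane fields, it also gives the
Wilson lines a positive thermal mass squared of order $g^2T^2$. On the
solution~(\ref{tracker}) one has $T^2\sim g^3M^2$. For small $g$ the thermal
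term thus exceeds any three-loop mass squared, which is of order $g^6M^2$ up
to logarithms. The origin is then a local minimum during this era.

A few remarks on the limits of these results are due before we close. They do
not explain the observed vacuum energy. Equation~(\ref{main}) concerns the
two-derivative gauge theory. Gravitational corrections beyond one loop are
suppressed by $1/(M_PR)^2$, and higher-derivative world-volume terms by
powers of $\alpha'/R^2$, but our argument cancels neither. Unless they vanish
for another reason, they end the regime~(\ref{tracker}) once $g$ is small
enough. We have also not stabilised the torus, nor computed the rate of
tunnelling towards the negative values of~(\ref{wilson}). Finally, the
spectrum is not chiral, and we have shown only that it is free of local
anomalies, without constructing a compact string vacuum.

To summarise, all gauginos and squarks of an interacting gauge theory can be
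made heavy at tree level while its vacuum energy stays zero until the fourth
loop. The natural next steps are to realise the model with nine tensor
multiplets as an orientifold, and to determine whether its gravitational
sector shares the cancellation beyond one loop.

\end{document}
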